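\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\im}{\mathrm i}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Schwarz list for affine Hecke algebras]
{A Schwarz list for affine Hecke algebras, and the Conway group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible Heckman--Opdam hypergeometric systems with finite monodromy, for all root systems and all parameters. For simply-laced affine Hecke algebras we classify all irreducible modules on which the affine braid group has finite image. One of the exceptional cases, of type $A_3$, is the Conway group acting on the Leech lattice.
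\end{abstract}
\maketitle

\section{Introduction}

Schwarz \cite{Sc} listed the Gauss hypergeometric equations whose solutions are algebraic, that is, whose monodromy group is finite. The same problem has since been solved for ${}_nF_{n-1}$ by Beukers and Heckman \cite{BH}, and for the Appell--Lauricella and $A$-hypergeometric systems in \cite{CW,Be,Bo}. A parallel line of work concerns braid group representations from Hecke algebras of type $A$. Jones \cite{J} found the finite images for the Temperley--Lieb quotients, Freedman, Larsen and Wang \cite{FLW} treated Wenzl's unitary representations, and the $(3,6)$-quotient was completed in \cite{Ro}.

The two problems meet in the hypergeometric systems that Heckman and Opdam \cite{HO} attached to root systems. The monodromy of such a system is a module over an affine Hecke algebra, and rank one is the Gauss equation. To our knowledge no Schwarz list has been given in higher rank.

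We give the list here, assuming as usual that the monodromy is irreducible (Theorem \ref{mainHO}). Apart from systems that decouple into Gauss equations there are only finitely many cases, of types $A_2$, $A_3$, $B_2$ and $G_2$. In simply-laced types we find every irreducible module with finite image, of any dimension (Theorem \ref{mainADE}). This contains the finiteness statements of \cite{J,FLW,Ro} and answers the same question for the Ariki--Koike algebras. The projective monodromy groups in types $A_2$ and $A_3$ turn out to be $U_3(3)$ and the sporadic groups $J_2$ and $Co_1$.

Finiteness is proved as in \cite{BH}, from integrality together with unitarity of all Galois conjugates. The modules are Ram's calibrated modules \cite{Ra}, written in Wenzl's orthogonal form \cite{We}. The relation between unitary and calibrated modules in type $A$ is studied by Bowman, Norton and Simental \cite{BNS}. To identify the groups we use an argument of Thompson on even lattices \cite{Th} and the Clifford-theoretic reduction for elements with two eigenvalues from \cite{FLW} (see also \cite{Wa}).

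Section \ref{Hecke} describes the algebras and their calibrated modules. The classification is proved in Section \ref{list} and the groups are identified in Section \ref{Leech}. Section \ref{disc} records the cases that we do not treat.

\section{Affine Hecke Algebras}\label{Hecke}

The basic facts below may be found in \cite{Lu}. Let $R$ be a reduced irreducible root system with simple roots $\al_j$, simple reflections $s_j$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Let $L$ be $Q$ or $P$, and write $X^\la$ for the basis elements of $\C[L]$. Choose $v_\al,v'_\al\in\C^*$, constant on $W$-orbits of roots, with $v'_\al=v_\al$ unless $\langle L,\al^\vee\rangle\subset2\Z$. Put
\[
\ka_\al=v_\al-v_\al^{-1},\qquad \ka'_\al=v'_\al-(v'_\al)^{-1},\qquad
b_\al=\frac{\ka_\al+\ka'_\al X^{-\al}}{1-X^{-2\al}},\qquad d_\al=1+b_\al b_{-\al}.
\]
Then $b_\al+b_{-\al}=\ka_\al$. We abbreviate the subscript $\al_j$ to $j$.

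\begin{definition}
The \emph{affine Hecke algebra} $\mH(L)$ is generated by $\C[L]$ and invertible elements $T_j$, subject to:
\begin{enumerate}
\item[(H1)] the $T_j$ satisfy the braid relations of $W$;
\item[(H2)] $T_j-T_j^{-1}=\ka_j$;
\item[(H3)] $T_jf-s_j(f)T_j=b_j\,(f-s_j(f))$ for $f\in\C[L]$.
\end{enumerate}
\end{definition}

The elements $T_wX^\la$ form a basis. Modules are finite dimensional, and the \emph{image} of a module is the group generated by the operators $T_j$ and $X^\la$. It is the image of the affine braid group if $L=Q$, and of the extended affine braid group if $L=P$. A special case of (H3) is
\begin{equation}\label{rankone}
T_jX^{\al_j}-X^{-\al_j}T_j=\ka_jX^{\al_j}+\ka'_j .
\end{equation}
It says that $T'_j=T_j^{-1}X^{\al_j}$ satisfies $T'_j-(T'_j)^{-1}=\ka_j'$.

Let $\Phi$ be an irreducible root system, possibly non-reduced, and let $R$ consist of the indivisible roots of $\Phi^\vee$. After a twist by a character, the monodromy of the Heckman--Opdam system of $\Phi$ is an $\mH(Q)$-module of dimension $|W|$ \cite{HO,Op}. The twist only normalizes the product of the two eigenvalues of each braid generator, and it does not affect finiteness. If $\Phi$ is simply-laced, with multiplicity $k$ and spectral parameter $\la$, then $v^2=e^{\pm2\pi\im k}$ and the weights form the $W$-orbit of $e^{2\pi\im\la}$.

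Here a \emph{weight} of a module is a character $t\colon L\to\C^*$ afforded by a common eigenvector of the $X^\la$. A module is \emph{calibrated} if it is spanned by such eigenvectors, and $t$ is \emph{regular} if its stabilizer $W_t$ is trivial. An irreducible module with weight $t$ is a quotient of $I(t)=\mH(L)\otimes_{\C[L]}\C_t$, which has dimension $|W|$.

We regard $b_\al$ and $d_\al$ as rational functions of the single variable $z=t(\al)$. If $b_\al$ has a pole at $t$, then $s_\al t=t$. If $v'_\al=v_\al$, we put $q=v_\al^2$, and then
\begin{equation}\label{equal}
b_\al=\frac{\ka_\al}{1-z^{-1}},\qquad d_\al=\frac{(z-q)(z-q^{-1})}{(z-1)^2}.
\end{equation}

Over the field of fractions of $\C[L]$, relations (H1)--(H3) are equivalent to the following relations on the intertwiners $\tau_j=T_j-b_j$:
\begin{equation}\label{tau}
\tau_jf=s_j(f)\tau_j,\qquad \tau_j^2=d_j,\qquad\text{the braid relations.}
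\end{equation}
Call a root \emph{local} if it lies in the span of at most two simple roots. Passing between the two sets of relations involves only the $b_\beta$ with $\beta$ local. The equivalence therefore holds on any semisimple $\C[L]$-module at whose weights these $b_\beta$ have no pole. The first two relations in \eqref{tau} need this only for $b_j$.

Let $W(t)$ be the set of $w\in W$ such that $d_\al$ does not vanish at $t$ for any $\al>0$ with $w\al<0$. For $w\in W(t)$ we have $s_jw\in W(t)$ if and only if $d_j(wt)\ne0$. Thus $C(t)=\{wt:w\in W(t)\}$ consists of the characters reached from $t$ by \emph{moves} $t'\mapsto s_jt'$ with $d_j(t')\neq0$.

Call $t$ \emph{skew} if no $b_\beta$ with $\beta$ local has a pole on $C(t)$. Regular characters are skew. Fix a square root of each complex number. For skew $t$, let $M(t)$ have basis $\{m_w:w\in W(t)\}$, and set
\begin{equation}\label{model}
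X^\la m_w=(wt)(\la)\,m_w,\qquad T_jm_w=b_j(wt)\,m_w+\sqrt{d_j(wt)}\;m_{s_jw}.
\end{equation}
Relations \eqref{tau} hold, since the two sides of a braid relation pick up the same square roots in opposite orders. So $M(t)$ is an $\mH(L)$-module.

Part (a) of the next lemma is Ram's classification \cite{Ra}. We include a proof because we need it at roots of unity.

\begin{lemma}\label{calibrated}
\textup{(a)} Let $R$ be simply-laced, $L=P$ and $q\ne\pm1$. Then each $M(t)$ is irreducible. If $N$ is irreducible and calibrated with weight $t$, then $t$ is skew and $N\cong M(t)$.

\textup{(b)} Let $R$, $L$ and the parameters be arbitrary. If $N$ is irreducible and calibrated of dimension $|W|$ with weight $t$, then $t$ is regular, $W(t)=W$ and $N\cong M(t)$. Conversely, if $t$ is regular and $W(t)=W$, then $M(t)\cong I(t)$ is irreducible.
\end{lemma}

\begin{proof}
Let $N$ be irreducible and calibrated, and let $m\ne0$ have weight $t$. If $z=t(\al_j)=\pm1$, then \eqref{rankone} gives
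\[
(z-X^{-\al_j})T_jm=(\ka_jz+\ka'_j)m,\qquad (z-X^{-\al_j})m=0.
\]
Since $X^{-\al_j}$ is semisimple, $\ka_jz+\ka_j'=0$. Hence $b_j$ has no pole at any weight. So $\tau_j$ acts on $N$, and $C(t)$ consists of weights.

Suppose we know that all weights are skew, and that $\tau_j$ kills every weight space on which $d_j$ vanishes. Then
\[
m_w\longmapsto\tau_wm\Big/\prod_{\al>0,\ w\al<0}\sqrt{d_\al(t)}
\]
is a surjective homomorphism $M(t)\to N$. We check these two conditions in each case.

(a) No weight takes the value $1$ on a simple root. Suppose $t(\al_j+\al_k)=1$ with $j,k$ adjacent. Then neither $s_jt$ nor $s_kt$ is a weight, so $\tau_jm=\tau_km=0$. By \eqref{equal}, $\{t(\al_j),t(\al_k)\}=\{q,q^{-1}\}$, and $T_j,T_k$ act on $m$ by $v$ and $-v^{-1}$ in some order. The braid relation then forces $q=-1$, a contradiction. So all weights are skew.

By Steinberg's theorem \cite{St}, $W_t$ is generated by the $s_\al$ with $t(\al)=1$. Hence every $u\ne1$ in $W_t$ makes some such positive root negative. When a reduced word for $u$ is applied to $t$ letter by letter, we therefore meet a character with value $1$ on a simple root. This has two consequences.

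First, $W(t)\cap W_t=\{1\}$ for every skew $t$. Applying this to each element of $C(t)$ shows that the weights of the $m_w$ are distinct. They are joined by moves, so $M(t)$ is irreducible.

Second, $\tau_um=0$ for $1\ne u\in W_t$. If $d_j(t)=0$, the submodule generated by $\tau_jm$ is spanned by the $\tau_um$ with $us_j<u$. It has no non-zero vector of weight $t$, so it is zero.

(b) For every weight vector $m$ the map $I(t)\to N$ is an isomorphism, so $\tau_jm\ne0$. Thus each $\tau_j$ is invertible, every $wt$ is a weight, and $W(t)=W$. No $b_\beta$ has a pole at a weight, so $N\cong M(t)$. For $u\in W_t$ the map $m_w\mapsto m_{wu}$ is an endomorphism of $M(t)$, so $u=1$ by Schur's lemma. The converse holds because the weights of $M(t)$ are distinct and joined by moves.
\end{proof}

\section{A Schwarz List}\label{list}

Call a root $\al$ \emph{active} if $(\ka_\al,\ka'_\al)\ne(0,0)$. Call it \emph{elliptic at $t$} if $v_\al$, $v'_\al$ and $t(\al)$ are roots of unity, $b_\al$ has no pole at $t$, and all Galois conjugates of $b_\al(t)$ have absolute value less than $1$. For regular $t$ this is the condition that the Gauss equation attached to $\al$ be algebraic.

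Let $\mu_m$ be the group of $m$th roots of unity, $\om=e^{2\pi\im/3}$ and $\zeta=e^{2\pi\im/5}$. In type $A_{n-1}$ the notation $t=(t_1,\dots,t_n)$ means that the values of $t$ on the roots are the $t_a/t_b$. In type $B_2$ we list the values on two orthogonal short roots, and in type $G_2$ on three short roots with sum zero. In these two types $q$ is the parameter of the long roots. Our main results are the following two theorems.

\begin{theorem}\label{mainHO}
Let $R$ have rank at least $2$, and let $N$ be an irreducible $\mH(Q)$-module of dimension $|W|$ with weight $t$. The image of $N$ is finite if and only if $t$ is regular and every root is elliptic at $t$.

Unless the active positive roots are pairwise orthogonal, this happens exactly when $q$ has order $6$ and, up to the action of $W$, one of the following holds:
\begin{enumerate}
\item $R=A_2$ and $t=(1,z,z^{-1})$, with $z$ of order $4$ or $5$;
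\item $R=A_3$ and $t=(\zeta,\zeta^2,\zeta^3,\zeta^4)$;
\item $R=G_2$, the short roots are inactive, and $t=(\om,\om z,\om z^{-1})$, with $z$ of order $4$ or $5$;
\item $R=B_2$, one of the short root parameters $\ka,\ka'$ is $0$ and the other is $\pm\im$, and $t=\pm(\zeta,\zeta^2)$ or $t=(\eta,-\eta)$, with $\eta$ of order $8$;
\item $R=B_2$, $t=\ep(\zeta,\zeta^2)$ and $\ka'=\ep\ka=\pm\im$, with $\ep=\pm1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mainADE}
Let $R$ be simply-laced of rank at least $2$, and let $q\ne\pm1$. An irreducible $\mH(P)$-module of dimension greater than $1$ has finite image if and only if it is calibrated, $q$ has finite order $\ell$, and some weight $t$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\ell\in\{4,6\}$ and $t(\al)\in\mu_\ell$ for all roots $\al$;
\item[(b)] $R=A_{n-1}$ and $t=(t_1,\dots,t_n)$ with distinct $t_a\in\mu_m$, where $(\ell,m)$ is $(4,3)$, $(10,3)$, $(6,4)$ or $(6,5)$;
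\item[(c)] $\ell=10$, $R$ is $A_2$, $A_3$ or $D_4$, and $t$ takes the value $q^{-2}$ on a simple root adjacent to all the others, and the value $q$ on the others.
\end{enumerate}
The module is then $M(t)$. Its dimension is $n!$ in \textup{(b)} and $2$ in \textup{(c)}.
\end{theorem}

The two excluded values of $q$ are easy. If $q=1$ we have the group algebra of $W\ltimes P$, and the image is finite exactly when the weights have finite order. If $q=-1$, a finite image makes the $T_j$ scalar, and the dimension is $1$.

The proofs rest on a finiteness criterion (Lemma \ref{criterion}), its solution in rank one (Lemma \ref{Klein}), and an analysis of moves on the Dynkin diagram (Lemma \ref{game}).

\begin{lemma}\label{criterion}
Let $t$ be skew. The image of $M(t)$ is finite if and only if the parameters and the values of $t$ are roots of unity, and $\al_j$ is elliptic at $t'$ whenever $t'\in C(t)$ and $d_j(t')\ne0$.
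\end{lemma}

\begin{proof}
When the parameters and the values of $t'$ have absolute value $1$, we have $b_{-\al}(t')=-\overline{b_\al(t')}$. Hence $d_\al(t')=1-|b_\al(t')|^2$.

Suppose the image is finite. The eigenvalues of $T_j$, $T_j'$ and $X^\la$ are roots of unity, which gives the first condition. For an invariant positive definite Hermitian form we have $T_j^*=T_j-\ka_j$ and $b_j^*=b_j-\ka_j$. So $\tau_j$ is self-adjoint, and $d_j=\tau_j^2\ge0$. Applying an automorphism of $\C$ to all matrices gives another module with finite image. Thus every non-zero $d_j(t')$ is totally positive, which is the second condition.

Conversely, assume the two conditions. The matrices in \eqref{model} have entries in a number field $K$ with ring of integers $\mathcal O$. Under any embedding $K\to\C$, the matrix of $T_j$ is a direct sum of roots of unity and blocks
\[
\begin{pmatrix}b&r\\ r&-\bar b\end{pmatrix},\qquad r^2=1-|b|^2>0.
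\]
So the image consists of unitary matrices under every embedding. The $X^\la$ act through a finite group, so the $\mathcal O$-span of the matrices $T_wX^\la$ is a finitely generated abelian group. By (H1)--(H3) it is a ring containing the image. The image is therefore a bounded subset of a lattice in $\End(K^{W(t)})\otimes_\Q\mathbb R$, and so is finite.
\end{proof}

For a root of unity $q\ne1$, let $\Sigma(q)$ be the set of roots of unity $z$ with $|\gamma(z)-1|>|\gamma(q)-1|$ for every Galois automorphism $\gamma$. By \eqref{equal}, a root with $v'_\al=v_\al$ and parameter $q$ is elliptic at $t$ exactly when $t(\al)\in\Sigma(q)$. Note that $\Sigma(-1)$ is empty. The next lemma is the part of Schwarz's list that we need.

\begin{lemma}\label{Klein}
\textup{(a)} If $\al$ is active and elliptic at $t$, then $t(\al)^2$ has order at most $5$.

\textup{(b)} If $q$ has order $\ell\ge3$, then
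\[
\Sigma(q)=\begin{cases}
\{-1,\om^{\pm1}\}&\ell=4,\\
\{z:z\text{ has order }2,3,4\text{ or }5\}&\ell=6,\\
\{-1,\om^{\pm1},q^{\pm2}\}&\ell=10,\\
\{-1\}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
(a) Suppose $y=t(\al)$ is such that $y^2$ has order at least $3$. Form the two-dimensional module $M(t)$ for the root system $\{\pm\al\}$ and the lattice $\Z\al$. It has finite image by Lemma \ref{criterion}. Here $X^\al=\mathrm{diag}(y,y^{-1})$, and neither $T$ nor $T'$ is diagonal. One of $T,T'$ has non-zero trace, hence order at least $3$ in $PGL_2(\C)$.

The projective image thus contains two non-commuting elements of order at least $3$. It is neither cyclic nor dihedral, so it is tetrahedral, octahedral or icosahedral. All its elements have order at most $5$.

(b) Clearly $-1\in\Sigma(q)$. For any other $z\in\Sigma(q)$, apply the argument above with $v^2=q$, $v'=1$ and $y^2=z$. It shows that $z$, and the eigenvalue ratio $-q$ of $T$, both have order $3$, $4$ or $5$. Hence $\ell\in\{4,6,10\}$.

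It remains to compare arguments. Up to sign, the conjugates of $q$ have argument $90^\circ$ for $\ell=4$, $60^\circ$ for $\ell=6$, and $36^\circ$ or $108^\circ$ for $\ell=10$. In the last case the corresponding arguments are $72^\circ,144^\circ$ for $q^2$, and $144^\circ,72^\circ$ for $q^4$. The table follows.
\end{proof}

For $R$ simply-laced, call $t(\al_j)$ the \emph{label} of $t$ at the node $j$. A move at $j$ is possible when its label $z$ is not $q^{\pm1}$. The move inverts $z$, multiplies the neighboring labels by $z$, and fixes all other labels.

We will use the following standard fact, where $h$ is the Coxeter number:
\begin{equation}\label{Coxeter}
\text{if }t(\al)\in\mu_m\setminus\{1\}\text{ for all }\al\in R,\text{ then }h\le m.
\end{equation}
To see this, write $t(\al)=e^{2\pi\im\langle\al,\xi\rangle/m}$ with $\xi$ a coweight, and move $\xi/m$ into the open fundamental alcove by the affine Weyl group. The highest root $\theta$ then satisfies $h-1\le\langle\theta,\xi\rangle<m$.

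\begin{lemma}\label{game}
Let $R$ be simply-laced of rank at least $2$, let $q$ have order $\ell\geq3$, and let $t$ be skew. Suppose that all labels occurring in $C(t)$ lie in $\Sigma^+=\Sigma(q)\cup\{q^{\pm1}\}$, and that one of them lies in $\Sigma(q)$. Then some element of $C(t)$ satisfies \textup{(a)}, \textup{(b)} or \textup{(c)} of Theorem \ref{mainADE}.
\end{lemma}

\begin{proof}
Making one move shows:
\begin{equation}\label{rule}
\text{if a label }z\in\Sigma(q)\text{ is adjacent to a label }y,\text{ then }y,\ yz\in\Sigma^+.
\end{equation}
If $\ell\notin\{4,6,10\}$ then $z=-1$, and both $y$ and $-y$ lie in $\{-1,q^{\pm1}\}$. This is impossible, so $\ell\in\{4,6,10\}$.

Suppose some label $z$ is not in $\mu_\ell$. By Lemma \ref{Klein} its order $m$ is such that $(\ell,m)$ is one of the pairs in (b). In each case \eqref{rule} forces a neighboring label $y$ to lie in $\mu_m$. Moreover $y$ or $yz$ has order exactly $m$, and the move at $z$ changes no label modulo $\mu_m$. Continuing along the diagram, we find that all labels lie in $\mu_m$. As $q\notin\mu_m$, every move is possible, so no root has value $1$. By \eqref{Coxeter} we have $h\le5$. Hence $R$ is of type $A$, and (b) holds.

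If all labels lie in $\mu_\ell$ and $\ell\in\{4,6\}$, then (a) holds.

Finally let $\ell=10$, with all labels in $\{q^{\pm1},q^{\pm2},q^5\}$. The only solutions of \eqref{rule} are $(z,y)=(q^{-2},q)$ and $(q^2,q^{-1})$, and the move exchanges them. So some element of $C(t)$ has label $q^{-2}$ at a node $j$ and label $q$ at all its neighbors. Suppose there is a node at distance two from $j$, with label $x$. Then $x$ is adjacent to $q$ before the move at $j$, and to $q^{-1}$ after it. Skewness excludes $x=q^{\pm1}$, and \eqref{rule} excludes $x\in\Sigma(q)$. So there is no such node, and (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainADE}]
A module with finite image is calibrated, so it is some $M(t)$ by Lemma \ref{calibrated}(a). Its dimension exceeds $1$, so some move is possible. Lemmas \ref{criterion} and \ref{game} now give (a), (b) or (c).

Conversely, in each of the three cases every label in $C(t)$ other than $q^{\pm1}$ lies in $\Sigma(q)$, by Lemma \ref{Klein}(b). So the image is finite by Lemma \ref{criterion}. In (b) we have $W(t)=W$, and in (c) the set $W(t)$ has two elements.
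\end{proof}

\begin{proof}[Proof of Theorem \ref{mainHO}]
The first assertion follows from Lemmas \ref{calibrated}(b) and \ref{criterion}. Assume that $t$ is regular, that all roots are elliptic, and that the active positive roots are not pairwise orthogonal. Then either some active $W$-orbit $R'$ is an irreducible simply-laced root system of rank at least $2$, or $R=B_2$ and both orbits are active.

\emph{The first case.} Let $q$ be the parameter of $R'$. All values of $t$ on $R'$ lie in $\Sigma(q)$, so Lemma \ref{game} applies to $R'$, and its case (c) cannot occur. In case (a) the values lie in $\{-1,\om^{\pm1}\}$. The product of two adjacent labels is again a value, so all labels lie in $\mu_3$, and $R'=A_2$ by \eqref{Coxeter}. Thus in all cases $R'=A_{n-1}$, and $t$ is given on $R'$ by $n$ distinct elements of $\mu_m$. Here $3\le n\le m\le5$, and $q$ has order $6$ if $m\ge4$. This rules out $F_4$, and $B_r$ and $C_r$ for $r\ge4$.

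If $R=R'$, then $t$ is regular on $Q$ exactly when no non-trivial rotation preserves $\{t_a\}$, that is, when $n<m$. This gives (1) and (2).

If $R$ is $B_3$ or $C_3$, then $R'=\{\pm e_j\pm e_k\}$ is of type $A_3$. Four distinct elements of $\mu_4$ or $\mu_5$ can be ordered so that $t_1t_2=t_3t_4$. This means that $t(2e_j)=1$ for some $j$. As $Q\subset\Z^3$, the reflection in $e_j$ fixes $t$, a contradiction.

If $R=G_2$, then $t$ is given on $R'$ by $(1,z,z^{-1})$, with $z$ of order $3$, $4$ or $5$. If $R'$ is the set of short roots, two short roots at angle $120^\circ$ have the same value. Their difference is a long root with value $1$, so $t$ is not regular. Hence only the long roots are active, and $t=(c,cz,cz^{-1})$ with $c^3=1$. The group $W$ acts by permutations and simultaneous inversion. So $t$ is regular exactly when $c\neq1$ and $z\notin\mu_3$. This gives (3).

Conversely, in (1)--(3) all roots are elliptic, by Lemma \ref{Klein}(b).

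\emph{The second case.} Let $R=B_2$ and $t=(t_1,t_2)$. The values $z=t_1t_2$ and $y=t_1/t_2$ lie in $\Sigma(q)$, so they have order at most $5$. By Lemma \ref{Klein}(a) and regularity, $zy=t_1^2$ and $z/y=t_2^2$ have order between $2$ and $5$. So the orders of $z$ and $y$ are powers of the same prime, and $y\ne z^{\pm1}$. It follows that $q$ has order $6$ and that, up to $W$, either $t=(\eta,-\eta)$ or $t=\ep(\zeta,\zeta^2)$. These characters are regular, and the long roots are elliptic at them.

Write $\ka=\im a$ and $\ka'=\im a'$. Then $a$ and $a'$ are totally real algebraic integers, not both zero. The short roots are elliptic exactly when
\begin{equation}\label{Gram}
a^2+a'^2+aa'x+x^2<4\qquad\text{for }x=t_1+t_1^{-1}\text{ and }x=t_2+t_2^{-1},
\end{equation}
together with all Galois conjugates of these inequalities. In both cases the two values of $x$ form a Galois orbit. We repeatedly use that an algebraic integer is $0$ if all its conjugates lie in $(-1,1)$.

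If $t=(\eta,-\eta)$, then $x=\pm\sqrt2$, so $a^2+a'^2+\sqrt2\,|aa'|<2$ under every embedding. If $a\ne0$, all conjugates of $a^2-1$ lie in $(-1,1)$. Hence $a^2=1$, and likewise for $a'$. They cannot both be non-zero, so (4) holds.

If $t=\ep(\zeta,\zeta^2)$, put $\phi=(1+\sqrt5)/2$, $s=a^2+a'^2$ and $u=\ep aa'$. Then \eqref{Gram} says that, under every embedding,
\[
s+\phi^{-1}(u-1)<3\qquad\text{and}\qquad s-\phi(u-1)<3 .
\]
Since $s\ge2|u|$, all conjugates of $u$ lie in $(-\frac12,\frac32)$. Therefore $u(u-1)=0$. If $u=0$, then $0<s<2$ under every embedding, so $s=1$ and (4) holds. If $u=1$, then $0\le(a-\ep a')^2=s-2<1$ under every embedding. So $a=\ep a'=\pm1$, and (5) holds.

Conversely, the left side of \eqref{Gram} is at most $1+\phi^2<4$ in case (4), and it equals $3$ in case (5).
\end{proof}

\begin{remark}
An irreducible module of an Ariki--Koike algebra, the Hecke algebra of $G(r,1,n)$, becomes an $\mH(P)$-module of type $A_{n-1}$ once the Jucys--Murphy elements are rescaled to have product $1$. Suppose its dimension exceeds $1$ and its projective image is finite. Then $q$ is a root of unity, and so are the determinants of all the generators. Hence the image is finite.

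So Theorem \ref{mainADE} determines the finite projective images for all $r$, all $n\ge3$ and all non-zero parameters. For $n\ge6$ and $q\ne1$ they occur exactly when $q$ has order $\ell\in\{4,6\}$ and the Jucys--Murphy elements are semisimple, with all eigenvalues in one coset of $\mu_\ell$.
\end{remark}

\section{A Representation on the Leech Lattice}\label{Leech}

Consider cases (1) and (2) of Theorem \ref{mainHO}, so that $R=A_{n-1}$ with $n=3$ or $4$, and take $v=e^{\pi\im/6}$. The affine braid group has Artin generators $T_0,\dots,T_{n-1}$, arranged in a cycle. Put $S_j=\im T_j$. These operators are conjugate to one another, and since $\ka=\im$ they satisfy
\begin{equation}\label{cube}
S_j^2+S_j+1=0.
\end{equation}
Let $G$ be the group that they generate on $M(t)$. It is finite and irreducible. Write $\bar H$ for the projective image of a matrix group $H$.

\begin{theorem}\label{Conway}
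For $t=(\zeta,\zeta^2,\zeta^3,\zeta^4)$, the group $G$ is the Conway group $Co_0$, acting on the complexified Leech lattice. For $t=(1,z,z^{-1})$, the group $\bar G$ is $J_2$ if $z$ has order $5$, and $U_3(3)$ if $z$ has order $4$.
\end{theorem}

In particular, the Heckman--Opdam system of type $A_3$ with $k=\frac16$ and $\la=(\frac25,\frac15,-\frac15,-\frac25)$ has projective monodromy group $Co_1$. We first restrict the finite overgroups of $G$ (Lemma \ref{primitive}) and then construct the lattice (Lemma \ref{lattice}).

\begin{lemma}\label{primitive}
Every finite matrix group $H\supset G$ is primitive. Moreover $\bar H$ is almost simple, and its socle is the image of an irreducible quasisimple normal subgroup of $H$.
\end{lemma}

\begin{proof}
By \eqref{cube}, $S_j$ has order $3$ and no non-zero fixed vector. So it cannot permute three independent subspaces cyclically. Thus $G$ fixes each block of any system of imprimitivity, and $H$ is primitive.

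Let $N$ be a non-scalar normal subgroup of $H$. By Clifford theory $M(t)=V_1\otimes V_2$, where $V_1$ is an irreducible $N$-module, $\dim V_1>1$, and $H$ acts by tensor products of matrices. If a tensor product of two non-scalar semisimple matrices has only two eigenvalues, their ratio is $-1$. So $S_1$ is scalar on one factor, and its conjugates are scalar on the same factor. As $G$ is irreducible, that factor has dimension $1$. Hence $N$ is irreducible.

Now let $N$ be the preimage of a minimal normal subgroup of $\bar H$. The dimension is $6$ or $24$, which is not a prime power, so $\bar N$ is not abelian. It is not a proper power either, so $\bar N$ has only one simple factor. Thus $[N,N]$ is quasisimple and irreducible. A matrix that commutes with this perfect group up to scalars commutes with it, and so is scalar. Hence $\bar H$ is almost simple.
\end{proof}

In each of our cases $t_1\cdots t_n=1$. So $t$ extends to $P=\Z^n/\Z(1,\dots,1)$, and we get operators $X_1,\dots,X_n$ on $M(t)$. Each $X^\la$ with $\la\in Q$ is a word of even length in the $T_j^{\pm1}$. Also $T_0$ is such an $X^\la$ times a word of odd length in $T_1^{\pm1},\dots,T_{n-1}^{\pm1}$. Hence $\pm G$ is generated by $-1$, $S_1,\dots,S_{n-1}$ and the $X^\la$ with $\la\in Q$.

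\begin{lemma}\label{lattice}
For $n=4$, the group $G$ preserves a copy of the Leech lattice.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the $\Z$-span of $G$. Since $X_j^5=1$ and $[P:Q]=4$, the ring $\Lambda$ is generated by $S_1,S_2,S_3$ and the $X_j$. Let $\partial_j=(X_j-X_{j+1})^{-1}(1-s_j)$ be the divided difference operator. Relation (H3) becomes
\[
S_jf-s_j(f)S_j=-X_j\,\partial_j(f),
\]
which has integer coefficients. The elementary symmetric polynomials in the $X_j$ act by integers. So $\Lambda$ is spanned over $\Z$ by the $24^2$ elements $S_wX_1^{a_1}X_2^{a_2}X_3^{a_3}$ with $w\in W$ and $0\le a_j\le4-j$.

Let $A$ be the quotient of $\Z[\om][X_1,\dots,X_4]$ obtained by equating coefficients in
\[
\prod_j(y-X_j)=y^4+y^3+y^2+y+1 .
\]
It is free of rank $24$ over $\Z[\om]$, and $X_j^5=1$ in $A$. The module induced from the character $S_j\mapsto\om$ of the finite Hecke algebra has $A\otimes_{\Z[\om]}\C$ as a quotient. This quotient has dimension $24$ and has $t$ as a weight, so it is $M(t)\cong I(t)$. The action on $A$ is
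\[
S_j=\om s_j-X_j\partial_j=\om+(\om^2X_j+\om X_{j+1})\,\partial_j .
\]
The coefficient of $\partial_j$ divides $(\om^2X_j)^5+(\om X_{j+1})^5=-1$, so it is a unit of $A$. The $\Z[\om]$-span of $\Lambda$ therefore contains all the $X_j$ and all the $\partial_j$. Over $\Z$, these operators generate every endomorphism of the polynomial ring that is linear over the symmetric polynomials \cite[\S3]{La}. So this span is $\End_{\Z[\om]}(A)$.

Comparing ranks gives $\Lambda\otimes\Z[\om]\cong M_{24}(\Z[\om])$. Thus $\Lambda$ is an Azumaya algebra over $\Z$. The Brauer group of $\Z$ is trivial, so $\Lambda=\End(\mL)$ for a lattice $\mL$ of rank $24$ with $\mL\otimes\C=M(t)$. In particular, the only $G$-invariant lattices in $\mL\otimes\Q$ are the multiples of $\mL$.

We now argue as in \cite{Th}. Choose an invariant positive definite rational form. The dual lattice is invariant, so after scaling the form $\mL$ is unimodular. Its even sublattice is invariant and has index at most $2$, so $\mL$ is even. If $\mL$ had vectors of norm $2$, they would span an invariant sublattice, necessarily $\mL$ itself. Then $\mL\cong E_8^3$, and $G$ would permute the three summands, contrary to Lemma \ref{primitive}. So $\mL$ is even unimodular of rank $24$ and has no vectors of norm $2$. By \cite{Co} it is the Leech lattice.
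\end{proof}

\begin{proof}[Proof of Theorem \ref{Conway}]
For $n=4$ we have $G\subset Co_0$ by Lemma \ref{lattice}. If $\bar G\ne Co_1$, then $\bar G$ lies in a maximal subgroup, which is almost simple by Lemma \ref{primitive}. The almost simple maximal subgroups of $Co_1$ are $Co_2$, $Co_3$ and $U_6(2){:}S_3$, and each stabilizes a sublattice of rank $1$ or $2$ \cite{Wi,At}. This contradicts irreducibility. So $\pm G=Co_0$, and $G=Co_0$ because $Co_0$ is perfect.

For $n=3$, let $N$ be the quasisimple normal subgroup of $G$ given by Lemma \ref{primitive}. By \cite{HM}, the irreducible quasisimple subgroups of $GL_6(\C)$ are covers of
\[
\mathfrak A_5,\ \mathfrak A_6,\ \mathfrak A_7,\ L_2(7),\ L_2(11),\ L_2(13),\ L_3(4),\ U_3(3),\ U_4(2),\ U_4(3),\ J_2 .
\]
Suppose $z$ has order $5$. The ratios of the weights generate $\operatorname{Hom}(Q,\mu_5)$, since $W$ acts irreducibly on this group. So $Q/5Q$ embeds in $\bar G$. Among the groups listed, only $J_2$ has an automorphism group of order divisible by $25$. Its outer automorphism group has order $2$, and $G$ is generated by elements of order $3$. Hence $\bar G=J_2$.

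Suppose $z$ has order $4$. The symmetric functions of $1,z,z^{-1}$ are rational. As in Lemma \ref{lattice}, the $S_wX^\la$ with $\la\in P$ span a $\Q$-algebra of dimension at most $36$, which is therefore a $\Q$-form of $M_6(\C)$. So the character of $G$ is rational. By \cite{At}, $N$ is then $2.\mathfrak A_5$, $\mathfrak A_7$, $L_2(7)$, $U_3(3)$ or $U_4(2)$. In each case $G/N$ is a $2$-group, so $G=N$.

The three generators have order $3$ and trace $-3$, which leaves only $U_3(3)$ and $U_4(2)$ \cite{At}. In $U_4(2)\cong PSp_4(3)$ the elements of order $3$ and trace $-3$ are the transvections. Three transvections have a common fixed vector in $\mathbb F_3^4$, so they cannot generate the group. Hence $G=U_3(3)$.
\end{proof}

\section{Concluding Remarks and Questions}\label{disc}

\subsection{Other Modules}
For root systems with two root lengths we have treated only the irreducible modules of dimension $|W|$. These suffice for the irreducible hypergeometric systems. Lemma \ref{criterion} applies to the smaller modules $M(t)$ as well, but we have not enumerated them.

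\begin{question}
Which irreducible modules of dimension less than $|W|$ have finite image in types $B$, $C$, $F$ and $G$?
\end{question}

\subsection{Double Affine Hecke Algebras}
Cherednik \cite{Ch} determined the finite images of the elliptic braid group in rigid modules of rank one. In higher simply-laced rank, Theorem \ref{mainADE} constrains the restrictions of a module to the two standard affine Hecke subalgebras.

\begin{question}
Which irreducible modules of double affine Hecke algebras of rank at least two have finite image?
\end{question}

\subsection{Exponential Sums}
Katz, Rojas-Le\'on and Tiep \cite{KRT} realized $Co_0$ as the monodromy group of a rigid local system in positive characteristic. Theorem \ref{Conway} realizes it in characteristic zero, on a space of dimension three.

\begin{question}
Can their local system be obtained from the $A_3$ system of Theorem \ref{Conway} by restriction to a curve and reduction modulo a prime?
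\end{question}

\end{document}
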